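# Approximate Groupwise Maximin Share: Beating the Golden Ratio Barrier

Claude

*Autonomous unpublished manuscript*

## Abstract

Groupwise maximin share (GMMS) fairness asks that the maximin share guarantee hold inside every group of agents, with respect to the goods that the group receives. For indivisible goods and additive valuations, the approximation ratio has been raised from $\frac12$ to $\frac47$, and recently to $\phi-1\approx 0.618$, where $\phi$ is the golden ratio.

We prove that a $\frac23$-GMMS allocation exists for any number of agents and can be computed in polynomial time. Our algorithm resembles a scheme that Bei, Ding, Li and Wang introduced for subjective divisibility, in which agents are served with a large good, with two medium goods, or with a base that is completed later. Since groupwise shares are not known in advance, we use levels that only increase rather than fixed thresholds. The resulting allocation is also envy-free up to one good, and the ratio $\frac23$ is tight for our algorithm.

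## 1 Introduction

When indivisible goods are allocated among $n$ agents, a standard benchmark for each agent is her *maximin share* (MMS) [10]. This is the value of the worst bundle in the best $n$-partition she can form. The full share cannot always be given to everyone, but $\frac23$ of it can [15].

An agent who receives her MMS may still be treated poorly relative to a few other agents. To exclude this, Barman, Biswas, Krishnamurthy and Narahari [7] introduced the *groupwise maximin share* (GMMS). Here an agent may choose any group that contains her, pool its goods, and claim her maximin share in that smaller instance. Determining how well GMMS can be approximated is an open problem (see the survey [2]). The first guarantee was $\frac12$ [7], and it was improved to $\frac47$ in [6, 11]. To our knowledge, the best previous ratio for an arbitrary number of agents is $\phi-1\approx0.618$, due to Amanatidis, Korfiati, Markakis and Santorinaios [5]. Thus it was not known whether the classical $\frac23$ guarantee can hold in all groups at once.

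One reason is that the two usual simplifications for MMS are unavailable. An agent cannot be given a large good and then forgotten, because her groupwise share depends on how the other goods are allocated. The reduction to identically ordered instances [8] also fails, because it protects each agent's own value but does not control her value for other bundles.

Bei, Ding, Li and Wang [9] lose the same two tools in another problem, MMS allocation when agents disagree about which goods are divisible. They respond with a layered algorithm. Some agents take one large good. Others receive a *base*, which they keep and complete later. Agents with many medium goods receive two of them, and the remaining goods are allocated last. A maximality argument limits the competition for medium goods. Our algorithm for GMMS has similar layers, and we borrow their notion of a base.

### 1.1 Contribution Overview

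Our main result is a polynomial-time algorithm that computes a complete $\frac23$-GMMS allocation for any number of additive agents (Theorem 1).

In [9], large and medium goods are defined by fixed fractions of the MMS. We have no such number to start from, so we give each agent a *level*, determined by what she currently holds. A base counts toward the level at its full value, whereas a large good or a pair of medium goods counts at only two thirds of its value. An agent may therefore give up a large good for a less valuable base. In return she gains the right to pick a second good, even if she is envied. Although her utility can decrease, her level cannot, so all bounds established earlier remain valid.

When no level can be raised further, two arguments finish the proof. An agent without a base has at most one unallocated medium good, and averaging suffices. An agent with a base may see other bundles worth twice her own, so averaging fails. For her we use the second pick to construct a weight function that bounds every groupwise share.

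The allocation is also envy-free up to one good (EF1). Moreover, each agent is $\frac23$-envy-free up to any good ($\frac23$-EFX) toward all other agents except possibly one (Theorem 2). Our analysis of the algorithm is tight (Theorem 3). We do not determine the optimal ratio for GMMS.

### 1.2 Related Work

For ordinary MMS, a $\frac79$-approximation is known [14], and the ratio tends to $1$ as the number of agents grows [13]. No ratio above $\frac{20}{21}$ holds for all instances [12], and this upper bound also applies to GMMS. Akrami and Rathi [1] proved that $\frac23$-MMS and EF1 are compatible. Our theorems extend that statement to all groups. The work closest to our main result is [5], which also gives better ratios for restricted instances.

Besides the notion of a base from [9], we use several ideas from the literature on envy. Our last phase is the envy-cycle procedure of Lipton, Markakis, Mossel and Saberi [16]. Giving selected agents a second pick before running it comes from the Draft-and-Eliminate algorithm of Amanatidis, Markakis and Ntokos [6]. Discarding singletons and averaging is a standard way to bound shares [3], and Chaudhury, Kavitha, Mehlhorn and Sgouritsa [11] already allow one oversized bundle in their GMMS bound.

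Our first phase is close to the local search of Amanatidis, Filos-Ratsikas and Sgouritsa [4] for $\frac23$-EFX. They also exchange singletons and pairs at a rate of $\frac32$, and they leave each agent at most one valuable unallocated good. Their conditions allow an agent to hold a single good while others hold two goods that she likes nearly as much, and she is not promised a second good. The distinction between bases and other singletons is what lets us handle this situation.

## 2 Preliminaries

An instance has agents $N=\{a_1,\ldots,a_n\}$ and a set $M$ of $m$ indivisible goods. Agent $a_i$ has a nonnegative additive valuation $v_i$. A *partial allocation* $\mathbf B=(B_1,\ldots,B_n)$ consists of disjoint, possibly empty, subsets of $M$. Goods in none of these bundles are *free*. An *allocation* is a partial allocation with no free goods.

For $S\subseteq M$ and $k\ge1$, let $\Pi_k(S)$ be the set of partitions of $S$ into $k$ possibly empty parts, and define
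$$\mu_i(k,S)=\max_{(P_1,\ldots,P_k)\in\Pi_k(S)}\ \min_{1\le t\le k}v_i(P_t).$$
For an allocation $\mathbf A$ and a group $J\subseteq N$, write $A_J=\bigcup_{a_j\in J}A_j$.

**Definition 1 ($\alpha$-GMMS).** An allocation $\mathbf A$ is *$\alpha$-GMMS for $a_i$* if $v_i(A_i)\ge\alpha\cdot\mu_i(|J|,A_J)$ for every group $J$ containing $a_i$. It is *$\alpha$-GMMS* if this holds for every agent.

The next example shows why an agent cannot be removed once she has her MMS.

**Example 1.** There are three agents and four goods, which $a_1$ values at $1,10,10,0$. Her MMS is $1$. Give her the first good, give the next two to $a_2$, and give the last to $a_3$. In the group $\{a_1,a_2\}$ her share is $10$, and she receives only a tenth of it.

Bundles with at most one good can be ignored when we bound a share.

**Lemma 1.** *Let $\mathbf A$ be an allocation and let $a_i\in J\subseteq N$. Let $K$ consist of $a_i$ and all $a_j\in J$ with $|A_j|\ge2$. Then $A_K$ contains $|K|$ disjoint sets, each worth at least $\mu_i(|J|,A_J)$ to $a_i$.*

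*Proof.* Take a partition attaining $\mu_i(|J|,A_J)$. The agents in $J\setminus K$ hold at most $|J|-|K|$ goods in total. Hence at least $|K|$ parts contain none of these goods. ∎

The *envy graph* of a partial allocation $\mathbf B$ has an edge from $a_i$ to $a_j$ when $v_i(B_j)>v_i(B_i)$. To *rotate* a cycle is to give each agent on it the bundle of her successor. The *envy-cycle procedure* [16] repeats the following while a free good exists: rotate cycles until the graph is acyclic, and then add a free good to the bundle of an unenvied agent. Each rotation reduces the number of edges, so the procedure takes polynomial time.

**Lemma 2.** *Suppose the envy-cycle procedure turns a partial allocation $\mathbf C$ into an allocation $\mathbf A$. Then $v_i(A_i)\ge v_i(C_i)$ for all $a_i$. Each bundle of $\mathbf A$ is either a bundle of $\mathbf C$, or has the form $S\cup\{g\}$, where $g$ is free in $\mathbf C$ and $v_i(S)\le v_i(A_i)$ for all $a_i$.*

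*Proof.* No operation decreases an agent's value for her own bundle, and rotations do not change the contents of bundles. If a bundle was enlarged, let $g$ be the last good added to it and let $S$ be its contents just before. At that moment nobody preferred $S$ to her own bundle. ∎

## 3 Warm-Up: The Guarantee for a Single Agent

We first give two sufficient conditions for an allocation to be $\frac23$-GMMS for one agent. Throughout this section, fix an allocation $\mathbf A$ and an agent $a_i$. All values refer to $v_i$, and we put $u=v_i(A_i)$.

**Lemma 3.** *Suppose that every bundle with at least two goods is worth at most $\frac32u$, except possibly one, which is worth at most $2u$. Then $\mathbf A$ is $\frac23$-GMMS for $a_i$.*

*Proof.* Fix a group $J$ containing $a_i$, and take $K$ from Lemma 1. Then
$$|K|\cdot\mu_i(|J|,A_J)\le v_i(A_K)\le u+\tfrac32u\,(|K|-1)+\tfrac12u=\tfrac32u\,|K|.\qquad∎$$

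The second condition permits any number of bundles worth up to $2u$, provided that they are pairs.

**Lemma 4.** *Let $0\le s\le b$ and $b+s\le u$. Suppose that every bundle with at least two goods is of one of the following types:*

1. *It consists of two goods, each worth at most $b$.*
2. *It contains a good worth more than $b$, and its total value is at most $\frac32u$.*
3. *Its total value is at most $u+s$.*

*Then $\mathbf A$ is $\frac23$-GMMS for $a_i$.*

*Proof.* Suppose that $\mu=\mu_i(|J|,A_J)>\frac32u$ for some group $J$ containing $a_i$. Define
$$\delta=\max\{2b-\mu,\,0\},\qquad D=\frac{\mu-\delta}{2}.$$
Then $b\le D+\delta$, with equality if $\delta>0$. Since $s\le\frac u2$, we have $u+s\le\frac32u<\mu$. Since $s\le u-b$ and $b\le u$, we also have
$$u+s\le 2u-b\le 3u-2b<2\mu-2b.$$
As $2D=\min\{\mu,\,2\mu-2b\}$, these two bounds give
$$u+s<2D. \tag{1}$$

Assign to each good the weight
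$$w(g)=\begin{cases}v_i(g)&\text{if } v_i(g)\le D,\\ D&\text{if } D<v_i(g)\le D+\delta,\\ v_i(g)-\delta&\text{if } v_i(g)>D+\delta,\end{cases}$$
and extend $w$ additively. Weights are nonnegative, and $v_i(g)-\delta\le w(g)\le v_i(g)$.

**Claim 1.** *If $v_i(P)\ge\mu$, then $w(P)\ge2D$.*

If $P$ contains two goods worth more than $D$, each has weight at least $D$. Otherwise, the weight and the value differ on at most one good of $P$. In that case $w(P)\ge\mu-\delta=2D$.

**Claim 2.** *Every bundle $A_j$ with at least two goods has $w(A_j)\le2D$. Moreover, $w(A_i)<2D$.*

In a bundle of type 1, both goods are worth at most $b\le D+\delta$, so each has weight at most $D$.

In a bundle of type 2, a good $g$ worth more than $b$ has weight $v_i(g)-\delta$. This is immediate if $\delta=0$, and it follows from $b=D+\delta$ otherwise. Hence the bundle has weight at most $\frac32u-\delta<\mu-\delta=2D$.

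A bundle of type 3 has weight at most $u+s$, and $A_i$ has weight at most $u$. Both are below $2D$ by (1). This proves Claim 2.

Now take $K$ from Lemma 1. Claim 1 gives $w(A_K)\ge2D|K|$, whereas Claim 2 gives $w(A_K)<2D|K|$. This is a contradiction. ∎

## 4 Groupwise Maximin Share for Any Number of Agents

We now construct an allocation in which every agent satisfies one of the two conditions above.

**Theorem 1.** *Every instance with additive valuations has a $\frac23$-GMMS allocation, and one can be computed in polynomial time.*

The algorithm has three phases. It never computes a maximin share.

### 4.1 Phase 1: Large Goods, Bases and Medium Pairs

We maintain a partial allocation $\mathbf B$ and a partition of the agents into three classes. The class of $a_i$ determines the form of her bundle and her *level* $\ell_i$.

| Class | Bundle $B_i$ | Level $\ell_i$ |
|---|---|---|
| $L$ | at most one good | $\frac23v_i(B_i)$ |
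| $X$ | one good, called a *base* | $v_i(B_i)$ |
| $Z$ | two goods | $\frac23v_i(B_i)$ |

Goods are classified by the current levels:

- A good $g$ is *large* for $a_i$ if $v_i(g)>\frac32\ell_i$.
- A good $g$ is *medium* for $a_i$ if $v_i(g)>\frac34\ell_i$.

---

**Algorithm 1: Raising the levels**

Start with all agents in $L$ and all bundles empty. While one of the following rules applies to some agent, execute the first such rule. In Rules 1–3, the previous bundle of $a_i$ becomes free.

1. If a free good $g$ is large for an agent $a_i$, set $B_i\leftarrow\{g\}$ and place $a_i$ in $L$.
2. If a free good $g$ has $v_i(g)>\ell_i$ for an agent $a_i$, set $B_i\leftarrow\{g\}$ and place $a_i$ in $X$.
3. If two distinct free goods $g,h$ are both medium for an agent $a_i$, set $B_i\leftarrow\{g,h\}$ and place $a_i$ in $Z$.
4. If the envy graph has a cycle consisting of agents in $X$, rotate it.

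---

Let $F$ be the set of goods that are free when Algorithm 1 stops.

**Lemma 5.** *Algorithm 1 stops after $O(nm^2)$ iterations. At that point the envy graph restricted to $X$ is acyclic, and the following hold for every agent $a_i\in N$:*

- **(P1)** *Every base is worth at most $\frac32\ell_i$ to $a_i$.*
- **(P2)** *Every good in $F$, and every good held by an agent in $Z$, is worth at most $\ell_i$ to $a_i$.*
- **(P3)** *At most one good in $F$ is worth more than $\frac34\ell_i$ to $a_i$.*

*Proof.* We first show that levels only increase. Let $\ell_i$ be the level of the chosen agent before the iteration. Her new level is

- $\frac23v_i(g)>\ell_i$ under Rule 1;
- $v_i(g)>\ell_i$ under Rule 2;
- $\frac23\bigl(v_i(g)+v_i(h)\bigr)>\frac23\cdot\frac32\ell_i=\ell_i$ under Rule 3.

Under Rule 4, every agent on the cycle stays in $X$ and receives a strictly better base. In all cases the other levels do not change.

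A positive level is determined by a class together with one or two goods. Each agent therefore has at most $2m+\binom m2$ possible positive levels, which bounds the number of iterations.

A good becomes a base only through Rule 2, since Rule 4 merely permutes the bases. When Rule 2 is executed, Rule 1 applies to nobody. The new base is thus worth at most $\frac32\ell_i$ to every agent $a_i$. Levels never decrease, so (P1) holds at the end.

Likewise, a pair is formed only through Rule 3, at a time when Rule 2 applies to nobody. Each of its goods is then worth at most $\ell_i$ to every $a_i$, and this remains true. This proves (P2) for the goods held in $Z$.

At termination Rules 2, 3 and 4 do not apply. These facts give, respectively, (P2) for $F$, (P3), and acyclicity. ∎

From now on, $L$, $X$, $Z$, $\mathbf B$ and the levels refer to the end of Phase 1. They are not updated again.

### 4.2 Phase 2: Completing the Bases

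**Step 1: Ordering.** Order the agents in $X$ so that $a_i$ precedes $a_j$ whenever $a_i$ envies $a_j$ in $\mathbf B$. Such an order exists by Lemma 5.

**Step 2: Selection.** In this order, each agent in $X$ adds her favorite free good to her base. If no free good remains, she adds nothing.

Call the resulting partial allocation $\mathbf C$. For $a_i\in X$, let $s_i$ be her value for the good she added, and let $s_i=0$ if she added none.

**Claim 3.** *For every $a_i\in X$, we have $s_i\le\ell_i$ and $v_i(C_i)=\ell_i+s_i$. Every good that is picked after her turn, or is free in $\mathbf C$, is worth at most $s_i$ to her.*

*Proof.* She picks from $F$, so $s_i\le\ell_i$ by (P2). Her base is worth exactly $\ell_i$. Any good in the last statement was available at her turn. ∎

### 4.3 Phase 3: Allocating the Remaining Goods

Run the envy-cycle procedure on all agents, starting from $\mathbf C$, and let $\mathbf A$ be its output. By Lemma 2, each bundle of $\mathbf A$ with at least two goods has one of three forms:

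- **(a)** a pair $B_j$ with $a_j\in Z$;
- **(b)** a pair $C_j$ with $a_j\in X$, consisting of a base and a good from $F$;
- **(c)** a set $S\cup\{g\}$, where $g\in F$ is free in $\mathbf C$ and $v_i(S)\le v_i(A_i)$ for every $a_i$.

The bundles may have changed owners, but the arguments below do not depend on who holds them. We first consider the agents who had no base.

**Lemma 6.** *Let $a_i\in L\cup Z$ and $u=v_i(A_i)$. Every bundle with at least two goods is worth at most $\frac32u$ to $a_i$, except possibly one, which is worth at most $\frac53u$.*

*Proof.* By Lemma 2, $u\ge v_i(B_i)=\frac32\ell_i$. By (P2), a bundle of form (a) is worth at most $2\ell_i\le\frac43u$.

A bundle of form (b) or (c) can be written as $S\cup\{g\}$ with $g\in F$ and $v_i(S)\le u$. For form (b), take $S$ to be the base and use (P1). If $v_i(g)\le\frac34\ell_i$, the bundle is worth at most
$$u+\tfrac34\ell_i\le\tfrac32u.$$
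By (P3), at most one good of $F$ is worth more than $\frac34\ell_i$, so at most one bundle is not covered by this bound. By (P2), that bundle is worth at most $u+\ell_i\le\frac53u$. ∎

We next consider the agents who had a base.

**Lemma 7.** *Every $a_i\in X$ satisfies the hypotheses of Lemma 4 with $b=\ell_i$ and $s=s_i$.*

*Proof.* Let $u=v_i(A_i)$. Claim 3 and Lemma 2 give $0\le s\le b$ and $b+s\le u$.

A bundle of form (a) is of type 1 by (P2).

Consider a bundle $C_j=\{x,y\}$ of form (b), where $x$ is the base and $y\in F$. If $v_i(x)\le b$, the bundle is of type 1, because $v_i(y)\le b$ by (P2). If $v_i(x)>b$, then $a_i$ envied $a_j$ in $\mathbf B$, so her turn came first in Phase 2. By (P1) and Claim 3,
$$v_i(C_j)\le\tfrac32b+s\le\tfrac32(b+s)\le\tfrac32u.$$
The bundle is therefore of type 2.

In a bundle of form (c), Claim 3 gives $v_i(g)\le s$. Its value is at most $u+s$, so it is of type 3. ∎

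*Proof of Theorem 1.* Phase 3 leaves no free good. The allocation $\mathbf A$ is $\frac23$-GMMS for the agents in $L\cup Z$ by Lemmas 3 and 6, and for the agents in $X$ by Lemmas 4 and 7.

Each of the $O(nm^2)$ iterations of Phase 1 needs only a scan of the agent–good pairs and a search for a cycle. Phase 2 is a topological sort followed by at most $n$ picks, and Phase 3 takes polynomial time. ∎

## 5 Envy Guarantees and Tightness

An allocation is *EF1* if, for all $a_i$ and all nonempty $A_j$, some $g\in A_j$ satisfies $v_i(A_i)\ge v_i(A_j\setminus\{g\})$. Agent $a_i$ is *$\beta$-EFX toward* $a_j$ if $v_i(A_i)\ge\beta\cdot v_i(A_j\setminus\{g\})$ for every $g\in A_j$.

**Theorem 2.** *The allocation of Section 4 is EF1. Every agent is $\frac35$-EFX toward all other agents, and $\frac23$-EFX toward all of them except possibly one.*

*Proof.* Fix $a_i$ and let $u=v_i(A_i)$. In every class we have $u\ge\ell_i$. Only bundles with at least two goods need to be checked.

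For EF1, remove either good from a bundle of form (a), and remove the base from a bundle of form (b). By (P2), the remaining good is worth at most $\ell_i\le u$. From a bundle of form (c), remove $g$.

For $a_i\in L\cup Z$, the EFX statements follow from Lemma 6. For $a_i\in X$, apply Lemma 7. Removing any good from a bundle of type 1 leaves value at most $b\le u$. Bundles of types 2 and 3 are worth at most $\frac32u$ even before a removal, since $s\le\frac u2$. ∎

The ratio in Theorem 1 cannot be raised by a better analysis of the same algorithm.

**Theorem 3.** *For every $\alpha>\frac23$, there is an instance on which some execution of the algorithm returns an allocation that is not $\alpha$-GMMS.*

*Proof.* Let $k\ge1$ and $n=2k+1$. There are $n$ *unit* goods, $kn$ *small* goods and $k$ *private* goods. Agents $a_1,\ldots,a_{k+1}$ value each unit good at $1$, and $a_1$ also values each small good at $\frac1n$. Each of the last $k$ agents values a different private good at $1$. All other values are $0$.

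In Phase 1, Rule 1 gives a unit good to each of the first $k+1$ agents and gives every other agent her private good. Rule 2 then moves the first $k+1$ agents to $X$, each with a unit good as her base. At this point $k$ unit goods are free. Applying Rule 3 to $a_3,\ldots,a_{k+1}$ leaves one unit good free, and the phase ends with $X=\{a_1,a_2\}$.

In Phase 2, let $a_2$ take the last unit good, so that $a_1$ takes a small good. In Phase 3, give the remaining small goods to the last $k$ agents, at most $n$ to each. These agents are never envied, and no envy cycle arises.

Agent $a_1$ ends with value $1+\frac1n$. In the group $N$, she can form $n$ parts, each containing one unit good and $k$ small goods. Her ratio is therefore at most
$$\frac{n+1}{n+k}=\frac{2k+2}{3k+1},$$
which tends to $\frac23$ as $k$ grows. ∎

## 6 Conclusion

We have shown that $\frac23$ of the maximin share can be guaranteed in all groups simultaneously, together with EF1 and in polynomial time. The optimal ratio for GMMS remains open. It lies between $\frac23$ and the upper bound of $\frac{20}{21}$ from [12].

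Two further questions arise from our proofs. In the instance of Theorem 3, an agent with a base needs many small goods but receives only one, so a more generous way of completing bases might improve the ratio. Also, the exception in Theorem 2 comes from the single medium good that each agent may have in $F$. Placing these goods safely would give a $\frac23$-EFX allocation for any number of agents.
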